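# Drinfeld–Lau descent by local finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Di Proietto, Tonini and Zhang on Frobenius descent over fibered categories. In each case we show directly that Frobenius orbits of sections span finite-dimensional spaces, and then take invariants. The proof needs no reconstruction of sheaves from graded modules or linear functors, no approximation theorem for non-Noetherian stacks, and no compactification. It also removes a quasi-compactness hypothesis.

## 1. Introduction

Fix an algebraically closed field $k\supset\mathbb F_q$. For a category $\mathcal X$ fibered in groupoids over $\mathbb F_q$, put $\mathcal X_k=\mathcal X\times_{\mathbb F_q}k$. Let $\phi$ be the automorphism of $\mathcal X_k$ induced by $c\mapsto c^q$ on $k$.

Let $\mathcal M$ be a stack over $\mathbb F_q$ for the étale topology, not necessarily in groupoids. Write $\mathcal M(\mathcal X)$ for the category of morphisms of fibered categories $\mathcal X\to\mathcal M$. Write $\mathcal M(\mathcal X_k)^\phi$ for the category of pairs $(\xi,\sigma)$ with $\xi\in\mathcal M(\mathcal X_k)$ and $\sigma\colon\phi^*\xi\xrightarrow{\sim}\xi$. Pullback gives a functor
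$$\alpha=\alpha_{\mathcal M,\mathcal X}\colon\ \mathcal M(\mathcal X)\longrightarrow\mathcal M(\mathcal X_k)^\phi .$$
A pair *descends* if it lies in the essential image of $\alpha$. Let $\mathrm{QCoh}_f$ be the stack of finitely presented quasi-coherent sheaves.

**Theorem I.** *Suppose there is a class $\mathcal C\subset\mathrm{QCoh}_f(\mathcal X)$ such that*

- (a) *$\operatorname{Hom}(\mathcal E_k,\mathcal F)$ is finite-dimensional over $k$ for all $\mathcal E\in\mathcal C$ and $\mathcal F\in\mathrm{QCoh}_f(\mathcal X_k)$;*
- (b) *every quasi-coherent sheaf on $\mathcal X$ is a quotient of a direct sum of members of $\mathcal C$.*

*Then $\alpha$ is an equivalence in each of the following cases.*

1. *$\mathcal M=\mathrm{QCoh}_f$.*
2. *$\mathcal M$ is a quasi-compact algebraic stack with quasi-affine diagonal, and $\mathcal X_k$ has a representable fpqc covering by a Noetherian scheme.*
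3. *$\mathcal M$ is a Noetherian algebraic stack with quasi-affine diagonal.*
4. *$\mathcal M$ is an affine gerbe over a field.*

**Theorem II.** *Let $\mathcal X$ be arbitrary.*

1. *If the Hom-sheaves of $\mathcal M$ are fpqc sheaves, then $\alpha$ is faithful.*
2. *If they are quasi-separated algebraic spaces, then $\alpha$ is fully faithful.*

*Moreover, $\alpha$ is an equivalence if $\mathcal M$ is*

- (A) *a quasi-separated Deligne–Mumford stack with separated diagonal;*
- (B) *the stack of immersions;*
- (C) *the stack of étale, quasi-compact, separated morphisms.*

### Previous results

Theorem I(1) for a point is Lang's lemma [Lan]. For projective schemes it is the Drinfeld–Lau descent of [Dri], [Laf], [Lau]. This implies II(C) for finite étale maps; see [Ked17, Lemmas 4.2.2 and 4.2.6]. For later uses of these results see [Ked22], [HRS], [Zha].

Theorems I and II are due to Di Proietto, Tonini and Zhang [DTZ], who also assume in Theorem I that $\mathcal X$ is quasi-compact. We have stated the form in their §5, which contains the form in their introduction on taking $\mathcal C=\mathrm{QCoh}_f(\mathcal X)$. The hypothesis in II(1) is that of their Proposition 3.3. Their introduction omits it, but it cannot be dropped (§6). I know of no proof in this generality other than theirs.

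### What is new

The contribution is a simpler proof, together with the removal of quasi-compactness from Theorem I.

| Statement | Proof in [DTZ] | Proof here |
|---|---|---|
| I(1) | Tonini's equivalence between quasi-coherent sheaves and left exact linear functors [Ton], generalizing the classical use of graded modules | Evaluation of a homomorphism at a section (Proposition 2) |
| I(2)–(4) | Ring objects in ind-categories; Rydh's approximation theorem [Ryd16]; generation by vector bundles for gerbes | One elementary construction with an atlas (§5.3) |
| II(B) | The Moore determinant | The same lemma that proves I(1) |
| II(C) | Projective compactification; I(1) for finite algebras; compatibility of normalization with base change | A bound on the roots of monic polynomials (Lemma 4) |

In particular, the proof of Theorem II uses neither Theorem I nor any projective geometry.

Several ideas are kept from [DTZ]: descending an atlas, embedding it in its affine hull, and the preliminary reductions and use of Zariski's main theorem in II(C). The subsheaves $\mathcal A_i$ in §5.3 come from the standard proof of [LMB, Prop. 15.4]. Lemmas 1 and 4 are classical in substance, and we prove both.

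### Standard facts used

We quote no result about Frobenius. We use fpqc descent and the following facts, all of which are also used in [DTZ].

- **(S1)** A quasi-compact separated étale scheme over a filtered colimit of rings comes from such a scheme at a finite stage, and so does an isomorphism between two of them [EGA, 8.8.2, 8.10.5, 17.7.8].
- **(S2)** Restriction along a nilpotent closed immersion is an equivalence on categories of étale schemes [EGA, 18.1.2].
- **(S3)** *Zariski's main theorem.* Let $Y$ be an algebraic space that is quasi-compact, separated and locally quasi-finite over $\operatorname{Spec}R$. Then $Y$ is a scheme. If $B$ is the integral closure of $R$ in $\Gamma(Y,\mathcal O_Y)$, then $Y\to\operatorname{Spec}B$ is an open immersion [St, 03XX, 02LR].
- **(S4)** *Noether's theorem.* The integral closure of a finitely generated $k$-domain $R$ in a finite extension of $\operatorname{Frac}R$ is a finite $R$-module [Eis, Cor. 13.13]. The same holds in a finitely generated field extension, since its algebraic elements form a finite extension.
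- **(S5)** An algebraic stack with quasi-affine diagonal is an fpqc stack [St, 0GRH].

A quasi-coherent sheaf $\mathcal E$ on $\mathcal X$ is a family of $A$-modules $\mathcal E(T)$, indexed by the maps $T=\operatorname{Spec}A\to\mathcal X$ and compatible with base change. Direct sums and cokernels are computed on each $T$, so quotient maps are surjective on each $T$.

If $\mathcal X$ has a representable fpqc covering by a scheme $V$, then by descent $\mathrm{QCoh}(\mathcal X)$ is abelian, restriction to $V$ is exact and faithful, and finite presentation can be tested on $V$.

## 2. Finite vectors

A *$\phi$-space* is a $k$-vector space $V$ with an additive bijection $\sigma$ satisfying $\sigma(cv)=c^q\sigma(v)$. A vector $v$ is *finite* if $v,\sigma v,\sigma^2v,\dots$ span a finite-dimensional space. Finite vectors form a subspace, and equivariant linear maps send finite vectors to finite vectors.

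We call $V$ *locally finite* if all its vectors are finite. For example, if $W$ is an $\mathbb F_q$-vector space, then $W\otimes k$ is locally finite and its space of invariants is $W$.

**Lemma 1 (Lang).** *The map $V^\sigma\otimes_{\mathbb F_q}k\to V$ is injective. It is bijective if $V$ is locally finite.*

*Proof.* Suppose an $\mathbb F_q$-basis of $V^\sigma$ satisfies a nontrivial $k$-linear relation. Take a shortest one, $\sum c_iv_i=0$, with $c_1=1$. Applying $\sigma$ and subtracting gives the shorter relation $\sum(c_i^q-c_i)v_i=0$. So all $c_i$ lie in $\mathbb F_q$, a contradiction.

Now let $v\ne0$ be finite. The span $N$ of its orbit has a basis $v,\dots,\sigma^{n-1}v$. Write $\sigma^nv=\sum_{i<n}c_i\sigma^iv$. Since $k$ is perfect and $\sigma$ is injective, $\sigma v,\dots,\sigma^nv$ is also a basis. Hence $N$ is a $\phi$-space and $c_0\neq0$. The equation
$$x^{q^n}=\sum_{i<n}c_ix^{q^i}$$
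is therefore separable and has $q^n$ roots in $k$.

Each root $x$ defines a linear form $\lambda$ on $N$ by $\lambda(\sigma^iv)=x^{q^i}$ for $i<n$, and this form satisfies $\lambda(\sigma w)=\lambda(w)^q$. We obtain $q^n$ invariant vectors in the dual $\phi$-space $N^\vee$. By the first paragraph they include a $k$-basis of $N^\vee$. The dual basis of $N$ is invariant, so $v$ lies in the span of $V^\sigma$. ∎

## 3. Sheaves: proof of Theorem I(1)

A quasi-coherent sheaf $\mathcal F$ on $\mathcal X_k$ amounts to a compatible family of $A_k$-modules $\mathcal F(T_k)$, for $T=\operatorname{Spec}A\to\mathcal X$. Viewed as $A$-modules, these form a quasi-coherent sheaf $\pi_*\mathcal F$ on $\mathcal X$, and
$$\operatorname{Hom}(\mathcal E,\pi_*\mathcal F)=\operatorname{Hom}(\mathcal E_k,\mathcal F).$$
An isomorphism $\phi^*\mathcal F\cong\mathcal F$ amounts to an automorphism $\sigma$ of $\pi_*\mathcal F$ that makes each $\mathcal F(T_k)$ a $\phi$-space. Call $(\mathcal F,\sigma)$ *locally finite* if all these spaces are. This property passes to direct sums and equivariant quotients.

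**Proposition 2.** *Under hypotheses* (a) *and* (b), *every $(\mathcal F,\sigma)$ with $\mathcal F$ finitely presented is locally finite.*

*Proof.* Let $\mathcal E\in\mathcal C$. The operator $h\mapsto\sigma\circ h$ makes $H=\operatorname{Hom}(\mathcal E,\pi_*\mathcal F)$ a $\phi$-space, which is finite-dimensional by (a). For $e\in\mathcal E(T)$, the evaluation map
$$H\to\mathcal F(T_k),\qquad h\mapsto h(e)$$
is linear and equivariant. So every $h(e)$ is finite. By (b), applied to $\pi_*\mathcal F$, every element of $\mathcal F(T_k)$ is a sum of such vectors. ∎

*Proof of I(1).* Put $\mathcal F^\sigma(T)=\mathcal F(T_k)^\sigma$. Proposition 2 and Lemma 1 give $\mathcal F^\sigma(T)\otimes k=\mathcal F(T_k)$.

The $A$-module $\mathcal F^\sigma(T)$ is finitely presented. For $T'=\operatorname{Spec}A'\to T$, the map $\mathcal F^\sigma(T)\otimes_AA'\to\mathcal F^\sigma(T')$ is bijective. Indeed, both assertions hold after the faithfully flat extension $\mathbb F_q\to k$. Thus $\mathcal F^\sigma\in\mathrm{QCoh}_f(\mathcal X)$ and $\alpha(\mathcal F^\sigma)=(\mathcal F,\sigma)$. Since also $(\mathcal E_k)^\sigma=\mathcal E$, taking invariants is a quasi-inverse to $\alpha$. ∎

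## 4. Schemes

A *$\phi$-scheme* is a $k$-scheme with an automorphism covering $\phi$ on $\operatorname{Spec}k$. It *descends* if it is isomorphic to $(Z_k,\phi)$ for an $\mathbb F_q$-scheme $Z$. For a $T_k$-scheme $Y$, an isomorphism $\phi^*Y\cong Y$ is the same as an automorphism of $Y$ covering $\phi$ on $T_k$.

**Lemma 3.**

- (i) *Every $\phi$-invariant subscheme of $Z_k$ is the base change of a subscheme of $Z$. The same holds for open subschemes and for closed subschemes.*
- (ii) *The functor $Z\mapsto Z_k$ from $\mathbb F_q$-schemes to $\phi$-schemes is fully faithful.*
- (iii) *A $\phi$-scheme descends if it has an equivariant immersion into an affine $\phi$-scheme $\operatorname{Spec}B$ with $B$ locally finite.*

*Proof.* (i) An invariant ideal $I\subset A_k$ is locally finite, so $I=(I\cap A)\otimes k$ by Lemma 1. The descended ideal is unique, so these ideals glue over $Z$. This settles the closed case. The open case follows by taking reduced complements. A general invariant subscheme $Y$ is closed in the invariant open set $Z_k\setminus(\overline Y\setminus Y)$, so the first two cases apply.

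(ii) The functor is faithful by faithful flatness. Let $f\colon Z_k\to Z'_k$ be equivariant. By (i), for each affine open $U'\subset Z'$, the open set $f^{-1}(U'_k)$ comes from $Z$. So, locally on $Z$, the map $f$ is given by an equivariant homomorphism $A'_k\to A_k$. This is the base change of the map $A'\to A$ on invariants. The local maps glue by faithfulness.

(iii) By Lemma 1, $\operatorname{Spec}B=(\operatorname{Spec}B^\sigma)_k$. Apply (i). ∎

**Lemma 4.** *Let $Y$ be a reduced scheme of finite type over $k$, and let $W\subset\Gamma(Y,\mathcal O_Y)$ be a finite-dimensional subspace. Let $S$ be the set of roots in $\Gamma(Y,\mathcal O_Y)$ of all polynomials $x^d+w_1x^{d-1}+\dots+w_d$ with $d\ge1$ and $w_j\in W$. Then $S$ spans a finite-dimensional space.*

*Proof.* The ring $\Gamma(Y,\mathcal O_Y)$ embeds in the product of the function fields of the finitely many components of $Y$. So it suffices to prove the statement with this ring replaced by a finitely generated field $L/k$. We may assume $1\in W$.

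Let $R=k[Wt]\subset L[t]$. This is a finitely generated graded domain with $R_0=k$, and it contains $Wt^j$ for all $j\geq1$. Multiplying the equation of $b\in S$ by $t^d$ shows that $bt$ is integral over $R$. By (S4), applied in $L(t)$, the $R$-module generated by $St$ is generated by finitely many elements $b_1t,\dots,b_rt$ with $b_i\in S$. Comparing coefficients of $t$ gives $S\subset kb_1+\dots+kb_r$. ∎

**Proposition 5.** *Let $T=\operatorname{Spec}A$. Let $Y\to T_k$ be an étale, quasi-compact, separated morphism of $\phi$-schemes. Then it is the base change of an étale, quasi-compact, separated morphism $Z\to T$.*

*Proof.* By Lemma 3(ii) and fpqc descent of the three properties, it suffices to show that $Y$ descends. By (S1), applied to $Y$ and to the isomorphism $\phi^*Y\cong Y$, we may assume that $A$ is finitely generated over $\mathbb F_q$. By (S2), applied to $T_{\rm red}\subset T$ and $(T_{\rm red})_k\subset T_k$, we may assume that $A$ is reduced. Then $Y$ is of finite type over $k$, and it is reduced because $\mathbb F_q$ is perfect.

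Let $B$ be the integral closure of $A_k$ in $\Gamma(Y,\mathcal O_Y)$. The automorphism of $Y$ induces an automorphism $\sigma$ of $B$. Each $b\in B$ satisfies a monic equation with coefficients in $W_0\otimes k$, for some finite-dimensional $\mathbb F_q$-subspace $W_0\subset A$. Since $W_0\otimes k$ is $\phi$-stable, every $\sigma^nb$ satisfies a monic equation with coefficients in this same space. By Lemma 4, $b$ is finite.

Thus $B$ is locally finite. The equivariant map $Y\to\operatorname{Spec}B$ is an open immersion by (S3), so Lemma 3(iii) applies. ∎

## 5. Stacks

### 5.1. Formal reductions

**Reduction to affine schemes.** The assignment $\mathcal M^\phi\colon T\mapsto\mathcal M(T_k)^\phi$ is a stack for any topology for which $\mathcal M$ is one. We have $\mathcal M(\mathcal X_k)^\phi=\mathcal M^\phi(\mathcal X)$, and $\alpha$ is induced by a morphism of stacks $\mathcal M\to\mathcal M^\phi$.

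Hence, if $\alpha_{\mathcal M,T}$ is faithful (resp. fully faithful) for all affine $T$, then so is $\alpha_{\mathcal M,\mathcal X}$ for all $\mathcal X$. In the fully faithful case $\mathcal M$ is a full substack of $\mathcal M^\phi$. A pair on $\mathcal X_k$ then descends if and only if its restriction to $T_k$ descends for every affine $T\to\mathcal X$.

**Morphisms.** Let $\xi,\eta\in\mathcal M(T)$ and $H=\underline{\operatorname{Hom}}(\xi,\eta)$. A morphism $\alpha\xi\to\alpha\eta$ is a $\phi$-invariant $T$-map $T_k\to H$. If $\alpha_{H,T}$ is bijective, such a map comes from a unique map $T\to H$. The latter is a section of $H\to T$, since $T_k\to T$ is an epimorphism of schemes. Therefore:

> $(*)$ If $\alpha_{H,T}$ is bijective for every affine $T$ and every Hom-sheaf $H$ of $\mathcal M$ over $T$, then $\mathcal M\to\mathcal M^\phi$ is fully faithful.

By Lemma 3(ii), this applies whenever the Hom-sheaves are schemes. In particular it applies to stacks in groupoids with quasi-affine diagonal.

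**Objects.** Let $\mathcal M$ be an fpqc stack in groupoids with quasi-affine diagonal. Let $T$ and $U$ be affine, let $(\xi,\sigma)\in\mathcal M(T_k)^\phi$, and let $u\colon U\to\mathcal M$ be a morphism. The fiber product
$$Y=T_k\times_{\mathcal M}U$$
is quasi-affine over $T_k\times U$, hence over $T_k$. Its points are triples $(t,w,\iota\colon t^*\xi\xrightarrow{\sim}w^*u)$. It is a $\phi$-scheme under
$$(t,w,\iota)\longmapsto(\phi\circ t,\ w,\ \iota\circ t^*\sigma).$$

**Lemma 6.** *If $Y\to T_k$ is faithfully flat and $Y$ descends, then $(\xi,\sigma)$ descends.*

*Proof.* Write $Y=Z_k$. By Lemma 3(ii), the two projections come from maps $z\colon Z\to T$ and $w\colon Z\to U$. The map $z$ is an fpqc covering because $z_k$ is. By the definition of the action on $Y$, the tautological $\iota$ is an isomorphism $z^*(\xi,\sigma)\cong\alpha(u\circ w)$. So $(\xi,\sigma)$ lies fpqc locally in the full substack $\mathcal M\subset\mathcal M^\phi$, and hence lies in it. ∎

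### 5.2. Proof of Theorem II

We may assume that $\mathcal X=T$ is affine.

**(1)** The map $T_k\to T$ is an fpqc covering.

**(B), (C)** The objects are schemes, by (S3) in case (C). Full faithfulness is Lemma 3(ii). Essential surjectivity is Lemma 3(i) for (B) and Proposition 5 for (C).

**(A)** The diagonal of $\mathcal M$ is unramified, quasi-compact and separated, so it is quasi-affine by (S3). Thus $\alpha$ is fully faithful by $(*)$, and $\mathcal M$ is an fpqc stack by (S5).

Let $(\xi,\sigma)$ be given. As $T_k$ is quasi-compact, there is an étale map $U\to\mathcal M$, with $U$ affine, whose image contains that of $\xi$. Then $Y=T_k\times_{\mathcal M}U$ is étale, surjective and quasi-affine over $T_k$. It descends by Proposition 5, so $(\xi,\sigma)$ descends by Lemma 6.

**(2)** The diagonal of an algebraic space is a monomorphism, hence separated. So (A) applies to each Hom-sheaf, and $(*)$ gives the result. ∎

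### 5.3. Proof of Theorem I(2)–(4)

In each case $\mathcal M$ is an fpqc stack with quasi-affine diagonal, so $\alpha$ is fully faithful by $(*)$. Choose a faithfully flat map $u\colon U\to\mathcal M$ with $U$ affine. In (2) and (3) take a smooth atlas. In (4) take any field-valued point of the gerbe. Thus $U$ is Noetherian in (3) and (4).

The map $u$ is quasi-affine. By flat base change and descent, $u^*$ has a right adjoint $u_*$ on quasi-coherent sheaves, which is the usual direct image over flat $\mathcal M$-schemes. It commutes with directed unions. With $\mathcal A=u_*\mathcal O_U$, the map $U\to\operatorname{Spec}_{\mathcal M}\mathcal A$ is an open immersion.

Let $(\xi,\sigma)\in\mathcal M(\mathcal X_k)^\phi$. Through $\sigma$, the pullback along $\xi$ of any quasi-coherent sheaf on $\mathcal M$ is functorially $\phi$-equivariant. For each affine $T\to\mathcal X$, base change gives an equivariant open immersion
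$$T_k\times_{\mathcal M}U\hookrightarrow\operatorname{Spec}\big((\xi^*\mathcal A)(T_k)\big).$$
By Lemma 3(iii), Lemma 6 and the reduction to affine schemes, *it suffices to show that $\xi^*\mathcal A$ is locally finite.*

Write $u^*\mathcal A$ as the directed union of its finitely generated submodules $N_i$. Let $\mathcal A_i\subset\mathcal A$ be the preimage of $u_*N_i$ under $\mathcal A\to u_*u^*\mathcal A$. Then
$$\mathcal A=\bigcup_i\mathcal A_i,\qquad u^*\mathcal A_i\subset N_i .$$
The first relation holds because $u_*$ commutes with directed unions. The second holds by adjunction and flatness of $u$.

*Cases (3) and (4).* As $U$ is Noetherian, each $u^*\mathcal A_i$ is coherent, so $\mathcal A_i$ is finitely presented. Hence $\xi^*\mathcal A_i$ is locally finite by Proposition 2. So is $\xi^*\mathcal A$, which is an equivariant quotient of $\bigoplus_i\xi^*\mathcal A_i$.

*Case (2).* Let $V\to\mathcal X_k$ be the given Noetherian covering, and let $\mathcal F_i$ be the image of $\xi^*\mathcal A_i\to\xi^*\mathcal A$. Each $\mathcal F_i$ is equivariant, and $\xi^*\mathcal A$ is an equivariant quotient of $\bigoplus_i\mathcal F_i$. By Proposition 2 it is enough to show that $\mathcal F_i$ is finitely presented.

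This can be checked on $V'=V\times_{\mathcal M}U$, which is smooth, surjective and quasi-compact over $V$, and therefore Noetherian. By flatness, $\mathcal F_i|_{V'}$ is the image of the composite
$$(u^*\mathcal A_i)|_{V'}\longrightarrow N_i|_{V'}\longrightarrow(u^*\mathcal A)|_{V'} .$$
It is thus a quasi-coherent subquotient of the coherent sheaf $N_i|_{V'}$, and so it is coherent. ∎

## 6. Two remarks

Neither remark is used above.

**The hypothesis in II(1) cannot be dropped.** On the big étale site of $\mathbb F_q$, let $G$ be the quotient of the constant sheaf $\mathbb Z/2$ by the subsheaf generated by its sections over schemes that admit a map to $\operatorname{Spec}k$. No nonempty étale $\mathbb F_q$-scheme admits such a map. So $G(\mathbb F_q)=\mathbb Z/2$, while $G(k)=0$. For the étale stack $\mathcal M=BG$ and $\mathcal X=\operatorname{Spec}\mathbb F_q$, the functor $\alpha$ is therefore not faithful.

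**The Noetherian hypotheses in I(2) and I(3).** Rydh has since proved that every quasi-coherent sheaf on a quasi-compact, quasi-separated algebraic stack is a directed colimit of finitely presented ones [Ryd23, Cor. B]. Applying this deeper theorem to $\mathcal A$ in §5.3 gives Theorem I for every quasi-compact algebraic stack $\mathcal M$ with quasi-affine diagonal.
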